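\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{orgnot}{Organization and Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lgp}{\mathcal{L}_\mathrm{gp}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\Zent}{Z}
\DeclareMathOperator{\DC}{D}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Finite axiomatizability of $p$-adic Galois groups]{Finite
  axiomatizability of the absolute \\ Galois groups of $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
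  Let $K$ be a finite extension of $\Q_p$.  Its absolute Galois group
  $G_K$ is finitely generated, and is therefore known to be determined
  among profinite groups by its entire first-order theory.

  We show that one sentence suffices: for every $p$ and every $K$ there
  is a sentence $\sigma_K$ in the language of groups whose only
  profinite model is $G_K$.  There is even one sentence whose profinite
  models are exactly the groups $G_K$, with $p$ and $K$ both varying.
  The proof uses the coprime action of tame inertia on wild inertia to
  encode any countable sequence in $G_K$ definably by two elements.  It
  also shows that the theory of $G_K$ is undecidable.

  As a consequence, a field is $p$-adically closed if and only if its
  absolute Galois group satisfies one particular first-order sentence.
\end{abstract}

\maketitle

\section{Introduction}

Nies, Segal and Tent~\cite{NiSeTe21} raised the question which
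profinite groups can be characterized by one sentence in the
first-order language $\Lgp$ of groups.  A profinite group $G$ is called
\emph{finitely axiomatizable} if there is an $\Lgp$-sentence which
holds in a profinite group $H$ precisely when $H \cong G$ as
topological groups.  The language does not refer to the topology.

If infinitely many sentences are allowed, there is a very general
answer.  Jarden and Lubotzky~\cite{JaLu08} proved that a finitely
generated profinite group is the only profinite model of its theory.
Much less is known for single sentences.  The positive results
in~\cite{NiSeTe21} concern virtually pro-$p$ groups and finite products
of them, notably certain groups of finite rank and linear groups over
complete local rings.  They were extended to Chevalley groups by Segal
and Tent~\cite{SeTe23}, and to soluble pro-$p$ groups of finite rank,
under suitable hypotheses, by Segal~\cite{Se22}.  The presence of
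infinitely many primes is one of two obstructions identified
in~\cite{NiSeTe21}.  For instance, by Proposition~1.3 of that paper, a
pronilpotent group with infinitely many non-trivial Sylow subgroups is
never finitely axiomatizable.

In this paper we answer the question for the absolute Galois groups
$G_K$ of \emph{$p$-adic fields}, that is, of finite extensions $K$
of~$\Q_p$.  These groups are finitely generated, by a theorem of
Jannsen~\cite{Ja82}, so the result of Jarden and Lubotzky applies to
them.  As far as we know, nothing stronger was available.  They lie
well outside the classes just mentioned: $G_K$ maps onto
$\widehat{\Z}$, so that it involves every prime, and its wild inertia
subgroup is a free pro-$p$ group of infinite rank.

\begin{thm} \label{thm:single} Let $p$ be a prime and let $K$ be a
  finite extension of $\Q_p$.  There is an $\Lgp$-sentence $\sigma_K$
  such that, for every profinite group $H$, the following are
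  equivalent:
  \begin{enumerate}
  \item[(i)] $H \cong G_K$.
  \item[(ii)] $H \models \sigma_K$.
  \end{enumerate}
\end{thm}

The formulas behind this theorem do not depend on $K$ or on~$p$.  This
allows us to treat the whole class at once.

\begin{thm} \label{thm:class} There is an $\Lgp$-sentence $\sigma$ such
  that, for every profinite group $H$, the following are equivalent:
  \begin{enumerate}
  \item[(i)] $H \cong G_K$ for some prime $p$ and some finite extension
    $K$ of $\Q_p$.
  \item[(ii)] $H \models \sigma$.
  \end{enumerate}
\end{thm}

By the theorem of Artin and Schreier, a field is real closed if and
only if its absolute Galois group satisfies the sentence `there are
exactly two elements'.  Efrat~\cite{Ef95}, for odd $p$, and
Koenigsmann~\cite{Ko95}, for all~$p$, proved the following $p$-adic
counterpart; see also~\cite{GiKoSt26}.  A field $F$ is elementarily
equivalent to $\Q_p$ if and only if $G_F \cong G_{\Q_p}$, and it is
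elementarily equivalent to a finite extension of $\Q_p$ if and only if
$G_F$ is isomorphic to an open subgroup of $G_{\Q_p}$.  Our theorems
turn these conditions into single sentences, as in the real case.

\begin{cor} \label{cor:fields} Let $F$ be any field.  Then $F$ is
  elementarily equivalent to $\Q_p$ if and only if
  $G_F \models \sigma_{\Q_p}$.  Moreover, $F$ is elementarily
  equivalent to a $p$-adic field, for some prime $p$, if and only if
  $G_F \models \sigma$.
\end{cor}

The main step is to show that, in $G_K$, one can quantify over
countable sequences of elements.  This holds in all characteristics.

\begin{thm} \label{thm:sequences} There are $\Lgp$-formulas
  $\nu(t,\ba)$ and $\varepsilon(\bh,t,x,\ba)$, where $\ba$ is an
  $8$-tuple and $\bh$ is a pair of variables, with the following
  property.  For every non-archimedean local field $K$ there is a tuple
  $\ba$ in $G = G_K$ such that
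  \begin{enumerate}
  \item[(i)] $\nu(t,\ba)$ defines a set $\{t_0,t_1,\ldots\}$ for which
    the groups $\Cen_G(\Cen_G(t_k))$, $k \in \N_0$, form a strictly
    descending chain with trivial intersection;
  \item[(ii)] for every sequence $(x_k)_{k \in \N_0}$ in $G$ there is a
    pair $\bh$ in $G$ such that, for all $k \in \N_0$ and $x \in G$,
    \[
      G \models \varepsilon(\bh,t_k,x,\ba)
      \quad \Longleftrightarrow \quad x = x_k.
    \]
  \end{enumerate}
\end{thm}

The field $\Q_p$ has a decidable theory, by the work of Ax and
Kochen~\cite{AxKo65} and Ershov~\cite{Er65}.  Its Galois group behaves
very differently.

\begin{cor} \label{cor:undecidable} Let $K$ be a non-archimedean local
  field.  Then true second-order arithmetic is many-one reducible to
  the $\Lgp$-theory of $G_K$.  In particular, this theory is
  undecidable.
\end{cor}

Theorem~\ref{thm:sequences} rests on a statement about coprime actions,
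Theorem~\ref{thm:layers}.  A module for an abelian group of coprime
order splits into isotypic components, and these can be chosen
independently.  We show that such independence persists in non-abelian
pro-$p$ groups, for maps that are no longer homomorphisms but are
first-order definable.  The infinitely many primes in the tame inertia
group thus become an asset: each of them provides a place in the wild
inertia group where one element can be stored.

For finitely generated abstract groups, it is a well-established
strategy to derive finite axiomatizability from an interpretation of
arithmetic or of weak second-order logic; see Kh\'elif~\cite{Kh07} and
Kharlampovich, Myasnikov and Sohrabi~\cite{KhMySo21}.  We follow this
strategy, and use compactness of the competing group $H$ to exclude
non-standard integers.  The concluding comparison of finite verbal
quotients is in the spirit of~\cite{JaLu08}.

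\smallskip

We mention two questions that our method leaves open.  It needs an
infinite group acting coprimely, and so it does not decide whether
non-abelian free pro-$p$ groups are finitely axiomatizable
\cite[Problem~3]{NiSeTe21}.  Secondly, for a local field $K$ of positive
characteristic the group $G_K$ is not finitely generated, and
Theorem~\ref{thm:sequences} does not give us access to its topology.
Is $G_K$ finitely axiomatizable in this case too?

\begin{rem}
  We do not use the Jannsen--Wingberg presentation~\cite{JaWi82} of
  $G_K$, and the prime $2$ needs no special treatment.
  Theorems~\ref{thm:single} and~\ref{thm:class} use a theorem of Nikolov
  and Segal~\cite{NiSe11} whose proof depends on the classification of
  finite simple groups.  Theorem~\ref{thm:sequences} and
  Corollary~\ref{cor:undecidable} are independent of it.
\end{rem}

\begin{orgnot}
  Section~\ref{sec:coprime} contains the results on coprime actions.
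  We apply them in Section~\ref{sec:sequences} to prove
  Theorem~\ref{thm:sequences}.  In Section~\ref{sec:axioms} we deduce
  Theorems~\ref{thm:single} and~\ref{thm:class} and
  Corollary~\ref{cor:undecidable}.

  We write $\N_0 = \{0,1,2,\ldots\}$, $x^y = y^{-1}xy$ and
  $[x,y] = x^{-1}x^y$.  The centre of $H$ is $\Zent(H)$, and
  $\DC(t) = \Cen_H(\Cen_H(t))$ is the double centralizer of $t \in H$.
  In a profinite group, $\langle X \rangle$ is the \emph{closed}
  subgroup generated by~$X$.  In contrast, $H^n$ is the \emph{abstract}
  subgroup generated by all $n$th powers.  Standard facts on profinite
  groups can be found in~\cite{RiZa10}.  We use repeatedly that closed
  subgroups of free pro-$p$ groups are free, and that a free pro-$p$
  group which is not procyclic has trivial centre.  Hence every
  non-trivial element of a free pro-$p$ group has centralizer
  isomorphic to~$\Z_p$.
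\end{orgnot}

\section{Prescribing components under a coprime action}
\label{sec:coprime}

Throughout this section, $\Delta$ is an abelian profinite group of order
prime to $p$ that acts continuously on a pro-$p$ group~$P$.  We compute
in $P \rtimes \Delta$.  The $\Delta$-invariant open normal subgroups of
$P$ form a base of neighbourhoods of~$1$.  Fixed points lift: for every
closed $\Delta$-invariant $N \trianglelefteq P$ we have
\begin{equation} \label{equ:lift}
  \Cen_{P/N}(t) = \Cen_P(t)N/N \qquad \text{for $t \in \Delta$.}
\end{equation}
For finite $P$ this is \cite[Theorem~6.2.2]{Go80}, and the general case
follows by compactness.  For $t \in \Delta$ we consider the closed
subset
\[
  M_t(P) = \{ [y,t] \mid y \in P \}.
\]
The factorization in the next lemma is known; see Rodrigues and
Shumyatsky \cite[Lemma~2.4]{RoSh19} for finite nilpotent groups, and
compare with \cite[Section~2]{KhSh26}.  We include the short proof.

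\begin{lem} \label{lem:factor} Let $t \in \Delta$.  Every $x \in P$ has
  a unique factorization
  \[
    x = \mu_t(x) \, \varphi_t(x) \qquad \text{with} \quad
    \mu_t(x) \in M_t(P), \quad \varphi_t(x) \in \Cen_P(t).
  \]
  The maps $\mu_t$ and $\varphi_t$ have the following properties.
  \begin{enumerate}
  \item[(i)] They commute with continuous $\Delta$-equivariant
    homomorphisms between pro-$p$ groups, in particular with inclusions
    and quotient maps.
  \item[(ii)] For $x \in P$ and $z \in \Zent(P)$ we have
    $\mu_t(xz) = \mu_t(x)\mu_t(z)$ and
    $\varphi_t(xz) = \varphi_t(x)\varphi_t(z)$.
  \item[(iii)] If $t_k \to 1$ in $\Delta$, then
    $\varphi_{t_k}(x) \to x$ for every $x \in P$.
  \end{enumerate}
\end{lem}

\begin{proof}
  First let $P$ be finite and non-trivial, and put $Z = \Zent(P)$.  Then
  $Z = M_t(Z) \times \Cen_Z(t)$ by \cite[Theorem~5.2.3]{Go80}.  By
  induction on $\lvert P \rvert$ and \eqref{equ:lift}, we can write
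  $x = [y,t]cz$ with $y \in P$, $c \in \Cen_P(t)$ and $z \in Z$.  Write
  $z = [w,t]c'$ with $w \in Z$ and $c' \in \Cen_Z(t)$.  Then
  \begin{equation} \label{equ:central}
    [y,t]c \cdot [w,t]c' = [yw,t] \cdot cc',
  \end{equation}
  which gives a factorization of~$x$.  It is unique, because
  $\lvert M_t(P) \rvert = \lvert P : \Cen_P(t) \rvert$.

  In general, the compact set $M_t(P)\Cen_P(t)$ maps onto $P/N$ for
  every $\Delta$-invariant open normal subgroup $N$, by the finite case
  and~\eqref{equ:lift}.  Hence it equals~$P$.  Uniqueness also follows
  from the finite case.

  Uniqueness implies (i).  By (i), a central element factorizes inside
  $\Zent(P)$, so \eqref{equ:central} implies~(ii).  For (iii), observe
  that $t_k$ acts trivially on a given $P/N$ once $k$ is large, and then
  $\varphi_{t_k}(x) \equiv x$ modulo~$N$.
\end{proof}

Since $\Delta$ is abelian, all the groups $\Cen_P(t')$, $t' \in \Delta$,
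are $\Delta$-invariant.  To a pair $(t,t')$ of elements of $\Delta$ we
attach the \emph{layer map}
\[
  \psi_{t,t'} \colon P \to M_t(\Cen_P(t')), \qquad
  x \mapsto \mu_t(\varphi_{t'}(x)).
\]
It is the identity on $M_t(\Cen_P(t'))$.  It also inherits properties
(i) and (ii) of Lemma~\ref{lem:factor}.  If $P$ is abelian, then
$\psi_{t,t'}$ is the projection onto the part of $P$ on which $t'$ acts
trivially and $t$ acts without non-trivial fixed points.  In general it
is not a homomorphism.

We call two pairs $(t_1,t_1')$ and $(t_2,t_2')$ \emph{disjoint} if
$\langle t_1', t_2' \rangle$ contains $t_1$ or~$t_2$.

\begin{thm} \label{thm:layers} Let $(t_j,t_j')$, $j \in J$, be a family
  of pairwise disjoint pairs, with layer maps~$\psi_j$.  For each
  $j \in J$ let $m_j \in M_{t_j}(\Cen_P(t_j'))$.  Then there exists
  $g \in P$ such that $\psi_j(g) = m_j$ for all $j \in J$.
\end{thm}

\begin{proof}
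  Let $N$ be a $\Delta$-invariant open normal subgroup of~$P$.  The
  elements $g$ with $\psi_j(g) \equiv m_j$ modulo $N$ for all $j$ form a
  union of cosets of~$N$.  By compactness it suffices to show that these
  sets are non-empty.  Thus we may assume that $P$ is finite and
  non-trivial, and argue by induction on $\lvert P \rvert$.

  Let $Z$ be a minimal non-trivial $\Delta$-invariant subgroup of
  $\Zent(P)$.  For each $t \in \Delta$, the $\Delta$-invariant subgroup
  $\Cen_Z(t)$ is either $1$ or~$Z$.  Call $j \in J$ \emph{active} if
  $t_j'$ centralizes $Z$ and $t_j$ does not.  For $z \in Z$ we obtain
  \begin{equation} \label{equ:active}
    \psi_j(z) =
    \begin{cases}
      z & \text{if $j$ is active,} \\
      1 & \text{otherwise.}
    \end{cases}
  \end{equation}
  At most one index is active.  Indeed, if $i \ne j$ were both active,
  then $\langle t_i', t_j' \rangle$ would centralize $Z$, although it
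  contains $t_i$ or~$t_j$.

  By induction, applied to $P/Z$, there is $g \in P$ such that
  $\psi_j(g) = m_j z_j$ with $z_j \in Z$, for all~$j$.  Both $m_j$ and
  $m_jz_j$ lie in $M_{t_j}(\Cen_P(t_j'))$, on which $\psi_j$ is the
  identity.  Therefore
  \[
    m_j z_j = \psi_j(m_j z_j) = m_j \psi_j(z_j),
  \]
  and \eqref{equ:active} shows that $z_j = 1$ unless $j$ is active.  If
  there is no active index, we are done.  If $i$ is the active index,
  then $\psi_j(gz_i^{-1}) = m_j z_j \psi_j(z_i^{-1}) = m_j$ for all~$j$.
\end{proof}

In a free pro-$p$ group we can use the layers to store fixed points, in
the form of conjugating elements.

\begin{cor} \label{cor:store} Suppose that $P$ is a free pro-$p$ group.
  Let $(t_j,t_j')$, $j \in J$, be pairwise disjoint pairs, with layer
  maps $\psi_j$, such that $\Cen_P(t_j)$ is properly contained in
  $\Cen_P(t_j')$ for every~$j$.  Then there is $g \in P$ with the
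  following property.  For every family of elements
  $c_j \in \Cen_P(t_j)$, $j \in J$, there exists $h \in P$ such that,
  for all $j \in J$ and $c \in \Cen_P(t_j)$,
  \[
    \psi_j(g)^c = \psi_j(h) \quad \Longleftrightarrow \quad c = c_j.
  \]
\end{cor}

\begin{proof}
  Choose $y_j \in \Cen_P(t_j') \smallsetminus \Cen_P(t_j)$ and put
  $m_j = [y_j,t_j] \ne 1$.  For $c \in \Cen_P(t_j)$ we have
  $m_j^{\,c} = [y_j^{\,c},t_j] \in M_{t_j}(\Cen_P(t_j'))$.  Thus
  Theorem~\ref{thm:layers} provides $g$ with $\psi_j(g) = m_j$ for
  all~$j$, and $h$ with $\psi_j(h) = m_j^{\,c_j}$ for all~$j$.

  It remains to see that no $c \in \Cen_P(t_j) \smallsetminus \{1\}$
  commutes with~$m_j$.  For such $c$, the element $t_j$ acts on
  $\Cen_P(c) \cong \Z_p$ and fixes $c$, so it acts trivially.  But
  $M_{t_j}(P) \cap \Cen_P(t_j) = \{1\}$ by Lemma~\ref{lem:factor}.
  Hence $m_j \notin \Cen_P(c)$.
\end{proof}

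\section{Definable sequences in local Galois groups}
\label{sec:sequences}

In this section we prove Theorem~\ref{thm:sequences}.  Let $K$ be a
non-archimedean local field whose residue field has $q$ elements and
characteristic~$p$.  Put $G = G_K$, and let $P \le I \le G$ be the wild
inertia and inertia subgroups; both are normal in~$G$.  By a \emph{tame
extension} we mean a finite, at most tamely ramified Galois extension
$L$ of $K$ inside the separable closure.  There are countably many of
these, and $P$ is the group of elements that act trivially on all of
them.  We need three classical facts.
\begin{enumerate}
\item[(G1)] $P$ is a free pro-$p$ group; see
  \cite[Section~7.5]{NeScWi08}.
\item[(G2)] $I/P \cong \prod_{\ell \ne p} \Z_\ell$, with $\ell$ running
  over primes, and $G/I \cong \widehat{\Z}$.  The Frobenius generator of
  $G/I$ acts on $I/P$ as the $q$th power map; see
  \cite[Section~7.5]{NeScWi08}.
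\item[(G3)] For every tame extension $L$, the reciprocity map identifies
  the group $U_L = 1 + \mathfrak{m}_L$ of principal units with the image
  of $P$ in the abelianization of $G_L$.  The resulting continuous
  surjection $P \to U_L$ is $G$-equivariant, for the conjugation action
  on $P$ and the Galois action on~$U_L$; see
  \cite[Chapters~XI and~XV]{Se79}.
\end{enumerate}

By the Schur--Zassenhaus theorem we have $I = P \rtimes \Delta$, where
$\Delta = \langle \tau \rangle \cong I/P$, and every closed subgroup of
$I$ of order prime to $p$ is conjugate in $I$ to a subgroup
of~$\Delta$.  Section~\ref{sec:coprime} applies to the action of $\Delta$
on~$P$.

\begin{lem} \label{lem:action} The following statements hold.
  \begin{enumerate}
  \item[(i)] For $s,t \in \Delta$ we have $\Cen_P(t) \le \Cen_P(s)$ if
    and only if $s \in \langle t \rangle$.
  \item[(ii)] The groups $\Cen_P(\tau)$ and $P$ are infinite and have
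    trivial centre.
  \item[(iii)] The set $R = \{ u \in P \mid \Cen_G(u) \le P \}$ is
    comeagre in~$P$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We note that a local field $L$ is generated, as a field, by any of its
  groups $1 + \mathfrak{m}_L^{\,n}$, $n \ge 1$, because every element is
  a quotient of two elements of~$\mathfrak{m}_L^{\,n}$.

  \smallskip

  \noindent (i) One direction is clear.  Suppose that
  $s \notin \langle t \rangle$.  As $\Delta$ embeds into $G/P$, there is
  a tame extension $L$ such that $s \vert_L$ is not a power of
  $t \vert_L$.  Then $s$ does not fix the fixed field of $t \vert_L$
  pointwise, so it moves some principal unit of that field.  By (G3)
  and~\eqref{equ:lift}, this unit lifts to an element of $\Cen_P(t)$.
  The lift is not fixed by~$s$.

  \smallskip

  \noindent (ii) Let $L$ be the unramified quadratic extension of~$K$.
  As $\tau$ acts trivially on $L$, the group $\Cen_P(\tau)$ maps onto
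  $U_L$, by (G3) and~\eqref{equ:lift}.  In turn, $U_L$ maps onto the
  additive group of the residue field of $L$, which is not cyclic.  Thus
  $\Cen_P(\tau)$ and $P$ are free pro-$p$ groups which are not
  procyclic.

  \smallskip

  \noindent (iii) Let $L$ be a tame extension and let
  $1 \ne \gamma \in \Gal(L/K)$.  By the opening remark, the closed
  subgroup of $U_L$ fixed by $\gamma$ is not open.  Hence its preimage
  in $P$ is nowhere dense.  There are countably many pairs $(L,\gamma)$.
  If $u \in P$ avoids all the corresponding preimages, then $\Cen_G(u)$
  acts trivially on every tame extension, and so $u \in R$.
\end{proof}

For the rest of this section, \emph{definable} means definable in $G$ by
a formula that does not depend on~$K$, using the parameters introduced
up to that point.  The first parameter is~$\tau$.

\begin{lem} \label{lem:definable} We have $\DC(t) = \langle t \rangle$
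  for all $t \in \Delta$.  The subgroups $\Delta$, $I$ and $P$ are
  definable, and so are the maps $(t,x) \mapsto \varphi_t(x)$ and
  $(t,t',x) \mapsto \psi_{t,t'}(x)$, where $t,t' \in \Delta$ and
  $x \in P$.
\end{lem}

\begin{proof}
  For each $n \ge 1$, the integer $q$ has multiplicative order $n$
  modulo $q^n - 1$.  Hence (G2) shows that $G/I$ acts faithfully on
  $I/P$.  It follows that $\Cen_G(\tau) \le I$, and so
  $\Cen_G(\tau) = \Cen_P(\tau) \times \Delta$.  By
  Lemma~\ref{lem:action}(ii) we obtain
  \[
    \DC(\tau) = \Zent(\Cen_G(\tau)) = \Delta.
  \]
  For $t \in \Delta$ we have $\Cen_G(\tau) \le \Cen_G(t)$, and therefore
  $\langle t \rangle \le \DC(t) \le \Delta$.  As $\DC(t)$ centralizes
  $\Cen_P(t)$, Lemma~\ref{lem:action}(i) gives
  $\DC(t) = \langle t \rangle$.

  Next we claim that
  \[
    I = \{ [y,\tau]c \mid y \in G,\ c \in \Cen_G(\tau) \}.
  \]
  The right-hand side lies in the normal subgroup~$I$.  The reverse
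  inclusion holds because $I = P\Delta = M_\tau(P)\Cen_P(\tau)\Delta$.

  Let $X$ be the set of all $x \in I$ that commute with no element
  $s^y$, where $1 \ne s \in \Delta$ and $y \in I$.  This set is
  definable, and it contains~$R$.  If $x \in I \smallsetminus P$, then
  $\langle x \rangle$ has a non-trivial closed subgroup of order prime
  to $p$.  This subgroup is conjugate into $\Delta$, and so
  $x \notin X$.  Thus $R \subseteq X \subseteq P$.  For every $x \in P$
  the comeagre sets $R$ and $xR^{-1}$ meet, by Baire's theorem.  Hence
  $P = \{ x_1x_2 \mid x_1,x_2 \in X \}$ is definable.

  Finally, $\varphi_t(x)$ is the unique $c \in \Cen_P(t)$ such that
  $x = [y,t]c$ for some $y \in P$, and $\mu_t(x) = x\varphi_t(x)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequences}]
  We apply Corollary~\ref{cor:store} twice.  The first application gives
  us functions on $\N_0$, and the second gives us sequences in~$P$.

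  \medskip

  \noindent \emph{Step 1.}  Let $\ell_0, \ell_1, \ldots$ be the primes
  other than~$p$.  For $E \subseteq \N_0$ let $\tau_E \in \Delta$ be the
  element whose pro-$\ell_k$ component agrees with that of $\tau$ for
  $k \in E$, and is trivial for $k \notin E$.  Any two non-trivial
  closed subgroups of $\Z_\ell$ intersect non-trivially, so
  \[
    \{ \tau_E \mid E \subseteq \N_0 \} = \{ t \in \Delta \mid
    \DC(t) \cap \DC(\tau t^{-1}) = 1 \}.
  \]
  Moreover, $E \subseteq E'$ if and only if $\tau_E \in \DC(\tau_{E'})$.
  Thus the Boolean algebra of all subsets of $\N_0$ is definable.
  Representing $k \in \N_0$ by the atom $\tau_{\{k\}}$, we can quantify
  over elements and over subsets of~$\N_0$.

  \medskip

  \noindent \emph{Step 2.}  Consider the pairs
  $(\tau, \tau_{\N_0 \smallsetminus \{k\}})$, $k \in \N_0$, and let
  $\psi_k$ denote their layer maps.  The pairs are pairwise disjoint,
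  since any two of their second entries generate~$\Delta$.  By (G1) and
  Lemma~\ref{lem:action}(i), Corollary~\ref{cor:store} applies; let $g$
  be the element that it provides.

  Choose distinct elements $c_0, c_1, \ldots$ of the infinite group
  $\Cen_P(\tau)$.  For each function $f \colon \N_0 \to \N_0$, let
  $b_f \in P$ be an element which the corollary provides for the family
  $(c_{f(k)})_{k \in \N_0}$.  Then $f(k) = j$ holds if and only if there
  exists $c \in \Cen_P(\tau)$ with
  \[
    \psi_k(g)^c = \psi_k(b_f) \qquad \text{and} \qquad
    \psi_j(g)^c = \psi_j(b_\mathrm{id}).
  \]
  So $f$ is definable from the parameters $\tau$, $g$, $b_\mathrm{id}$
  and~$b_f$.

  We use this for the successor function $\mathrm{succ}$, and for one
  function $\alpha \colon \N_0 \to \N_0$ that takes every value
  infinitely often.  The set $\{k, k+1, \ldots\}$ is the smallest set
  that contains $k$ and is closed under $\mathrm{succ}$.  Hence the
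  injective map
  \[
    k \mapsto t_k = \tau_{\{k,k+1,\ldots\}}
  \]
  is definable.  Let $\nu$ be a formula for its image.  The groups
  $\DC(t_k) = \langle t_k \rangle$ descend strictly and have trivial
  intersection, which proves~(i).  Note also that $t_k \to 1$.

  \medskip

  \noindent \emph{Step 3.}  Now consider the pairs $(t_k,t_{k+1})$,
  $k \in \N_0$, and let $\psi'_k$ denote their layer maps.  They are
  pairwise disjoint, because $t_j \in \langle t_{k+1} \rangle$ for
  $j > k$.  Again Corollary~\ref{cor:store} applies; let $g'$ be the
  element that it provides.

  Let $(y_i)_{i \in \N_0}$ be any sequence in~$P$.  Let $h \in P$ be an
  element which the corollary provides for the family
  \[
    \varphi_{t_k}(y_{\alpha(k)}) \in \Cen_P(t_k), \qquad k \in \N_0.
  \]
  We claim that, for $i \in \N_0$ and $y \in P$, we have $y = y_i$ if
  and only if
  \begin{equation} \label{equ:decode}
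    \psi'_k(g')^{\varphi_{t_k}(y)} = \psi'_k(h) \qquad
    \text{for all $k \in \N_0$ with $\alpha(k) = i$.}
  \end{equation}
  Indeed, \eqref{equ:decode} says that
  $\varphi_{t_k}(y) = \varphi_{t_k}(y_i)$ for all $k$ in the infinite
  set $\alpha^{-1}(i)$.  By Lemma~\ref{lem:factor}(iii), the two sides
  converge to $y$ and to~$y_i$.  This proves the claim.  Condition
  \eqref{equ:decode} is a definable relation between $h$, $t_i$ and~$y$.

  \medskip

  \noindent \emph{Step 4.}  Choose $u \in R$.  Then $u \ne 1$, and by
  Lemma~\ref{lem:action}(ii) there is $v \in P$ that does not commute
  with~$u$.  A non-trivial element $w$ of $\Cen_G(u) \cap \Cen_G(v)$
  would lie in $P$, and then $u$ and $v$ would both belong to the
  abelian group $\Cen_P(w)$.  Hence no such $w$ exists, and the map
  \[
    G \to P \times P, \qquad x \mapsto (u^x, v^x)
  \]
  is injective.

  Given a sequence $(x_i)$ in $G$, we apply Step~3 to the sequences
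  $(u^{x_i})$ and $(v^{x_i})$ and obtain a pair $\bh = (h_1,h_2)$.  Let
  $\varepsilon(\bh,t_i,x,\ba)$ state that \eqref{equ:decode} holds for
  $(h,y) = (h_1,u^x)$ and for $(h,y) = (h_2,v^x)$.  Then (ii) holds, for
  \[
    \ba = (\tau,\, g,\, b_\mathrm{id},\, b_\mathrm{succ},\, b_\alpha,\,
    g',\, u,\, v). \qedhere
  \]
\end{proof}

\section{Finite axiomatizability of the Galois groups}
\label{sec:axioms}

We now evaluate the formulas $\nu$ and $\varepsilon$ in an arbitrary
profinite group~$H$, with an arbitrary $8$-tuple $\ba$ of parameters.
Let $N = N(\ba)$ be the set defined by $\nu(t,\ba)$.  For $s,t \in N$ we
write $s \prec t$ if $\DC(t)$ is properly contained in~$\DC(s)$.  For a
pair $\bh$ in $H$ and $t \in N$, let $\bh[t]$ be the element $x$
satisfying $\varepsilon(\bh,t,x,\ba)$ if there is exactly one, and put
$\bh[t] = 1$ otherwise.  We call $\ba$ \emph{admissible} if the
following hold.
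\begin{enumerate}
\item[(A1)] The relation $\prec$ is a linear order on $N$ with a least
  element.  Every element has an immediate successor, and every element
  other than the least has an immediate predecessor.
\item[(A2)] For every $x \in H \smallsetminus \{1\}$, the set
  $\{ t \in N \mid x \in \DC(t) \}$ is empty or has a largest element.
\item[(A3)] For every pair $\bh$ and all $t \in N$ and $x \in H$, there
  is a pair $\bh'$ such that $\bh'[t] = x$ and $\bh'[s] = \bh[s]$ for
  all $s \prec t$.
\end{enumerate}
Admissibility is expressed by one $\Lgp$-formula.  The tuple provided by
Theorem~\ref{thm:sequences} is admissible in~$G_K$.

The next result is where compactness enters.  The point is that double
centralizers are closed in every profinite group.

\begin{prop} \label{prop:standard} Let $\ba$ be an admissible tuple in a
  profinite group~$H$.  Then $(N,\prec)$ is isomorphic to $(\N_0,<)$.
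  After identifying the two, every finite sequence in $H$ has the form
  $\bh[0], \bh[1], \ldots, \bh[k]$ for some pair~$\bh$.
\end{prop}

\begin{proof}
  Suppose that $N$ contains an infinite descending sequence
  $s_0 \succ s_1 \succ \cdots$.  The closed subgroups $\DC(s_n)$ then
  ascend strictly.  Their union $V$ is not closed.  Otherwise Baire's
  theorem would show that some $\DC(s_n)$ is open in the compact
  group~$V$, hence of finite index, and the chain would become
  stationary.

  Choose $x \in \overline{V} \smallsetminus V$.  Then $x \ne 1$, and
  $x \in \DC(t)$ when $t$ is the least element of~$N$.  By (A2) there is
  a largest $t \in N$ with $x \in \DC(t)$.  As $x \notin V$, we have
  $t \prec s_n$ for all~$n$.  Thus the immediate successor $t^+$ of $t$
  satisfies $t^+ \preceq s_n$ for all~$n$.  The closed subgroup
  $\DC(t^+)$ therefore contains $V$, and hence it contains~$x$.  This
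  contradicts the choice of~$t$.

  So $N$ is well ordered, and by (A1) it has the order type of~$\N_0$.
  The last assertion follows from (A3), by induction on~$k$.
\end{proof}

We fix an effective enumeration $Q_0, Q_1, \ldots$ of all multiplication
tables of finite groups.  Here $Q_e$ has underlying set
$\{0,\ldots,m_e - 1\}$ and multiplication~$*_e$.  A relation on $\N_0$
is \emph{arithmetical} if it is first-order definable in
$(\N_0,+,\cdot)$.  All recursive relations are arithmetical.

\begin{lem} \label{lem:express} Each of the following is expressed by an
  $\Lgp$-formula with parameters $\ba$ that has the stated meaning for
  every admissible tuple $\ba$ in every profinite group~$H$:
  \begin{enumerate}
  \item[(i)] any given arithmetical relation on $N = \N_0$;
  \item[(ii)] the relation $x \in H^n$, between $x \in H$ and
    $n \ge 1$;
  \item[(iii)] the relation $H/H^n \cong Q_e$, between $n \ge 1$ and
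    $e \in \N_0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By Proposition~\ref{prop:standard}, we can quantify over finite
  sequences in $H$, and in particular over finite sequences in~$N$.

  \smallskip

  \noindent (i) We have $i + j = k$ if and only if there is a sequence
  $n_0, \ldots, n_j$ in $N$ with $n_0 = i$ and $n_j = k$ in which each
  term after the first is the successor of the previous one.  Similarly,
  $ij = k$ if and only if there is such a sequence with $n_0 = 0$,
  $n_j = k$ and $n_{r+1} = n_r + i$ for $r < j$.

  \smallskip

  \noindent (ii) We have $z = y^n$ if and only if there is a sequence
  $z_0, \ldots, z_n$ in $H$ with $z_0 = 1$, $z_n = z$ and
  $z_{r+1} = z_r y$ for $r < n$.  Furthermore, $x \in H^n$ if and only
  if, for some $k$, there is a sequence $x_0, \ldots, x_k$ with
  $x_0 = 1$ and $x_k = x$ such that $x_r^{-1}x_{r+1}$ is an $n$th power
  for all $r < k$.

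  \smallskip

  \noindent (iii) We state that there is a sequence $(x_i)_{i < m_e}$ in
  $H$ such that every element of $H$ lies in $x_iH^n$ for exactly one
  $i < m_e$, and such that $x_ix_j \in x_{i *_e j}H^n$ for all
  $i,j < m_e$.  This is first-order by (i) and~(ii).
\end{proof}

To apply the lemma we need two further results.
\begin{enumerate}
\item[(G4)] The absolute Galois group of a $p$-adic field is finitely
  generated; see~\cite{Ja82} or \cite[Section~7.4]{NeScWi08}.
\item[(NS)] If $G$ is a finitely generated profinite group, then $G^n$
  is open in $G$ for every $n \ge 1$; see~\cite{NiSe11}.
\end{enumerate}

By a \emph{code} we mean a pair $\kappa = (p,f)$, where $p$ is a prime
and $f \in \Z[X]$ is monic and irreducible over~$\Q_p$.  We put
$K_\kappa = \Q_p[X]/(f)$ and $G_\kappa = G_{K_\kappa}$.  By Krasner's
lemma, every $p$-adic field is isomorphic to some $K_\kappa$.  We regard
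pairs $(p,f)$ as natural numbers, through an effective numbering.

\begin{lem} \label{lem:arithmetical} The set of codes is recursive.  The
  relation $G_\kappa/G_\kappa^{\,n} \cong Q_e$, between codes $\kappa$
  and integers $n \ge 1$ and $e \ge 0$, is arithmetical.
\end{lem}

\begin{proof}
  By~\cite{AxKo65,Er65}, the theory of the valued field $\Q_p$ is
  axiomatized as follows: the field is henselian of characteristic~$0$,
  its residue field has $p$ elements, and its value group is a
  $\Z$-group whose least positive element is the value of~$p$.  These
  axioms can be listed effectively, given~$p$.  As they are complete,
  there is one algorithm which decides, for a prime $p$ and a sentence
  $\theta$, whether $\Q_p \models \theta$.  In particular, the set of
  codes is recursive.

  A field $F$ has a Galois extension with group $Q_e$ if and only if
  there are a monic irreducible polynomial $g \in F[Y]$ of degree $m_e$
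  and $m_e$ polynomials of smaller degree which represent distinct roots
  of $g$ in $F[Y]/(g)$, and which compose modulo $g$ according to the
  table of~$Q_e$.  This is a sentence in the language of rings,
  computable from~$e$.  Writing the elements of $K_\kappa$ in the basis
  of powers of $X$, we translate it effectively from $K_\kappa$
  to~$\Q_p$.  Thus it is decidable, given $\kappa$ and $e$, whether
  $Q_e$ is a continuous quotient of~$G_\kappa$.

  By (G4) and (NS), the group $G_\kappa/G_\kappa^{\,n}$ is a finite
  continuous quotient of $G_\kappa$.  It maps onto every quotient of
  exponent dividing~$n$.  Hence it is isomorphic to $Q_e$ if and only if
  $Q_e$ is a continuous quotient of $G_\kappa$ of exponent dividing~$n$,
  and no $Q_{e'}$ with $m_{e'} > m_e$ has this property.  This condition
  is arithmetical.
\end{proof}

\begin{thm} \label{thm:general} Let $\mathcal{K}$ be an arithmetical set
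  of codes.  There is an $\Lgp$-sentence $\sigma_\mathcal{K}$ such that
  a profinite group $H$ satisfies $\sigma_\mathcal{K}$ if and only if
  $H \cong G_\kappa$ for some $\kappa \in \mathcal{K}$.
\end{thm}

\begin{proof}
  By Lemmas~\ref{lem:express} and~\ref{lem:arithmetical}, there is an
  $\Lgp$-sentence $\sigma_\mathcal{K}$ which, in every profinite
  group~$H$, has the following meaning:
  \begin{quote}
    there exist an admissible tuple $\ba$ and a code
    $\kappa \in \mathcal{K}$ such that, for every $n \ge 1$, there is
    $e \in \N_0$ with $G_\kappa/G_\kappa^{\,n} \cong Q_e$ and
    $H/H^n \cong Q_e$.
  \end{quote}
  Here $\kappa$, $n$ and $e$ range over $N(\ba)$.  For
  $\kappa \in \mathcal{K}$ the group $G_\kappa$ satisfies this sentence,
  by Theorem~\ref{thm:sequences}, (G4) and~(NS).

  Conversely, let $H$ be a profinite model of $\sigma_\mathcal{K}$.  Then
  there is $\kappa \in \mathcal{K}$ such that $G = G_\kappa$ satisfies
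  \begin{equation} \label{equ:verbal}
    H/H^n \cong G/G^n \qquad \text{for all $n \ge 1$.}
  \end{equation}
  Suppose that $G$ is generated by $d$ elements.  Every finite
  continuous quotient of $H$ is a quotient of some $H/H^n$, so by
  \eqref{equ:verbal} it is generated by $d$ elements.  Hence $H$ is
  finitely generated.  By (NS), all the subgroups $H^n$ are open.  Now
  \eqref{equ:verbal} shows that $G$ and $H$ have the same finite
  continuous quotients.  Finitely generated profinite groups with the
  same finite continuous quotients are isomorphic
  \cite[Section~3.2]{RiZa10}, and so $H \cong G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:single} and~\ref{thm:class}]
  For Theorem~\ref{thm:single}, apply Theorem~\ref{thm:general} to
  $\mathcal{K} = \{\kappa\}$, where $K_\kappa \cong K$.  For
  Theorem~\ref{thm:class}, apply it to the set of all codes, which is
  arithmetical by Lemma~\ref{lem:arithmetical}.
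\end{proof}

It remains to remove the parameters from our interpretation of
arithmetic.

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
  For an admissible tuple $\ba$ in $G_K$, let $\mathcal{S}(\ba)$ be the
  collection of all subsets of $\N_0$ of the form
  $\{ k \mid \bh[k] = 1 \}$.  If $\ba'$ is also admissible, the order
  isomorphism $N(\ba) \to N(\ba')$ is given by one formula in $\ba$
  and~$\ba'$.  Indeed, it sends $k$ to the last term of the sequence
  $n_0, \ldots, n_k$ in $N(\ba')$ that starts with the least element and
  proceeds by successors.

  Consequently one formula expresses that $\ba$ is admissible and that
  $\mathcal{S}(\ba') \subseteq \mathcal{S}(\ba)$ for every
  admissible~$\ba'$.  By Theorem~\ref{thm:sequences}, this formula has
  solutions, and for each solution $\mathcal{S}(\ba)$ is the full power
  set of~$\N_0$.  Given a sentence of second-order arithmetic, we assert
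  that it holds for some solution $\ba$, with number variables ranging
  over $N(\ba)$ and set variables over $\mathcal{S}(\ba)$.  By
  Lemma~\ref{lem:express}(i) this gives a computable translation into
  $\Lgp$, and the translation holds in $G_K$ if and only if the given
  sentence is true.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AxKo65} J.~Ax and S.~Kochen, \emph{Diophantine problems over
    local fields II. A complete set of axioms for $p$-adic number
    theory}, Amer. J. Math. \textbf{87} (1965), 631--648.

\bibitem{Ef95} I.~Efrat, \emph{A Galois-theoretic characterization of
    $p$-adically closed fields}, Israel J. Math. \textbf{91} (1995),
  273--284.

\bibitem{Er65} Yu.~L.~Ershov, \emph{On elementary theories of local
    fields}, Algebra i Logika \textbf{4} (1965), no.~2, 5--30.

\bibitem{GiKoSt26} L.~Gitin, J.~Koenigsmann and B.~Stock, \emph{The
    Galois characterisation of $p$-adically closed fields -- a modern
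    perspective}, arXiv:2602.08095.

\bibitem{Go80} D.~Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea,
  New York, 1980.

\bibitem{Ja82} U.~Jannsen, \emph{\"Uber Galoisgruppen lokaler K\"orper},
  Invent. Math. \textbf{70} (1982), 53--69.

\bibitem{JaWi82} U.~Jannsen and K.~Wingberg, \emph{Die Struktur der
    absoluten Galoisgruppe $\mathfrak{p}$-adischer Zahlk\"orper},
  Invent. Math. \textbf{70} (1982), 71--98.

\bibitem{JaLu08} M.~Jarden and A.~Lubotzky, \emph{Elementary equivalence
    of profinite groups}, Bull. Lond. Math. Soc. \textbf{40} (2008),
  887--896.

\bibitem{KhMySo21} O.~Kharlampovich, A.~Myasnikov and M.~Sohrabi,
  \emph{Rich groups, weak second order logic, and applications},
  arXiv:2109.13133.

\bibitem{Kh07} A.~Kh\'elif, \emph{Bi-interpr\'etabilit\'e et structures
    QFA: \'etude de groupes r\'esolubles et des anneaux commutatifs},
  C. R. Math. Acad. Sci. Paris \textbf{345} (2007), 59--61.

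\bibitem{KhSh26} E.~Khukhro and P.~Shumyatsky, \emph{Profinite groups
    with coprime automorphisms whose orbits generate nilpotent
    subgroups}, arXiv:2611.28807.

\bibitem{Ko95} J.~Koenigsmann, \emph{From $p$-rigid elements to
    valuations (with a Galois-characterization of $p$-adic fields)},
  J. Reine Angew. Math. \textbf{465} (1995), 165--182.

\bibitem{NeScWi08} J.~Neukirch, A.~Schmidt and K.~Wingberg,
  \emph{Cohomology of number fields}, 2nd ed., Springer, Berlin, 2008.

\bibitem{NiSeTe21} A.~Nies, D.~Segal and K.~Tent, \emph{Finite
    axiomatizability for profinite groups}, Proc. Lond. Math. Soc. (3)
  \textbf{123} (2021), 597--635.

\bibitem{NiSe11} N.~Nikolov and D.~Segal, \emph{Powers in finite
    groups}, Groups Geom. Dyn. \textbf{5} (2011), 501--507.

\bibitem{RiZa10} L.~Ribes and P.~Zalesskii, \emph{Profinite groups},
  2nd ed., Springer, Berlin, 2010.

\bibitem{RoSh19} S.~Rodrigues and P.~Shumyatsky, \emph{Exponent of a
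    finite group admitting a coprime automorphism}, arXiv:1907.02396.

\bibitem{Se22} D.~Segal, \emph{A profinite analogue of Lasserre's
    theorem}, arXiv:2209.08279.

\bibitem{SeTe23} D.~Segal and K.~Tent, \emph{Defining $R$ and $G(R)$},
  J. Eur. Math. Soc. \textbf{25} (2023), 3325--3358.

\bibitem{Se79} J.-P.~Serre, \emph{Local fields}, Springer, New York,
  1979.

\end{thebibliography}

\end{document}
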